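\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sub}{\subseteq}
\newcommand{\parent}{\mathrm{parent}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\begin{document}
\title{Wavelet Trees Meet Phylogenetic Trees:\\ Triplet Distance in $\Oh(n\sqrt{\log n})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a faster algorithm for the triplet distance, a standard measure of dissimilarity between phylogenetic trees, by carrying over the technique behind fast wavelet tree construction.

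For two rooted trees of arbitrary degrees on the same $n$ leaves, the algorithm counts the three-leaf subsets on which the trees disagree in $\Oh(n\sqrt{\log n})$ time and $\Oh(n)$ space. This is a $\sqrt{\log n}$-factor improvement over Brodal et al.\ (SODA 2013), and it is the first $o(n\log n)$ bound even for binary trees. We obtain the same running time for the parametric triplet distance and for minimizing the crossings in a binary tanglegram with one fixed side.

We also observe that counting inversions reduces in linear time to two computations of the triplet distance. Any further asymptotic improvement would therefore also improve the $\Oh(n\sqrt{\log n})$-time inversion counting algorithm of Chan and P\u{a}tra\c{s}cu (SODA 2010).

The model of computation is the word RAM, and no randomization is used.
\end{abstract}

\section{Introduction}
A \emph{phylogenetic tree}, or simply a \emph{tree}, is a rooted tree whose inner nodes have at least two children and whose leaves carry distinct labels. We identify leaves with their labels and write $L(u)$ for the set of leaves below a node $u$. A set of three leaves is a \emph{triplet}. It is \emph{resolved} as $ab|c$, with \emph{outlier} $c$, if $a,b\in L(u)$ and $c\notin L(u)$ for some node $u$. If no node has exactly two of its leaves below it, the triplet is a \emph{fan}. These four possibilities are the \emph{topologies} of a triplet. The input trees have leaves $1,\ldots,n$, machine words have $\Theta(\log n)$ bits, and logarithms are binary.

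\paragraph{Triplet distance.}
The \emph{triplet distance} $d(T,U)$ between two trees on the same leaves is the number of triplets whose topologies in $T$ and $U$ differ. It was introduced by Dobson~\cite{Dobson} in 1975. Critchlow et al.~\cite{Critchlow} computed it in $\Oh(n^2)$ time for binary trees, and Bansal et al.~\cite{Bansal} obtained the same bound for arbitrary degrees. Sand et al.~\cite{Sand} reduced the time to $\Oh(n\log^2 n)$ for binary trees, and in 2013 Brodal et al.~\cite{Brodal13} reached $\Oh(n\log n)$ in general. Later work produced algorithms that are faster in practice~\cite{JanssonRajaby} or cache-oblivious~\cite{BM}. To our knowledge, whether $o(n\log n)$ time is possible has remained open, for binary trees as well.

Our main result, Theorem~\ref{thm:main}, is a deterministic algorithm that takes $\Oh(n\sqrt{\log n})$ time and linear space, with no restriction on the degrees.

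\paragraph{Wavelet trees.}
The wavelet tree~\cite{GGV} of a string records how the string is recursively partitioned according to the bits of its characters. Babenko, Gawrychowski, Kociumaka, and Starikovskaya~\cite{BGKS}, and independently Munro et al.~\cite{MNV}, showed how to build it a factor of $\sqrt{\log n}$ faster than by following the definition. Their idea is to handle full-length values only at \emph{big} nodes, which occur once every $\tau\approx\sqrt{\log n}$ levels. At the levels in between, each element is represented by $\tau$ bits, so one word operation processes about $\tau$ elements. Chan and P\u{a}tra\c{s}cu~\cite{CP} had earlier used a similar balance to count inversions.

The $\Oh(n\log n)$-time algorithms for the triplet distance also partition the leaves recursively. Closest to ours is that of Brodal and Mampentzidis~\cite{BM}. It splits one tree into components with at most one edge leaving downwards, restricts the other tree to each component, and processes the restrictions by scanning. However, its subproblems carry $\Theta(\log n)$-bit counters that describe leaves outside the component, and these cannot be packed.

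We reverse this flow of information. A subproblem knows nothing about the outside, and it returns a \emph{profile} from which its caller can count the triplets with one leaf outside. Small subproblems then involve small numbers only. The profile also lets us split a tree into about $2^\tau$ parts at once. The triplets spread over different parts are counted by applying the same decomposition to the \emph{other} tree, which leaves only small subproblems and one coarse table. Among our other ingredients, the tree partition is a variant of standard clustering~\cite{Frederickson,TopTrees}, and the table-driven simulation follows Hopcroft, Paul, and Valiant~\cite{HPV}.

\paragraph{Consequences and limits.}
The algorithm also computes the parametric triplet distance of~\cite{Bansal}. Furthermore, the profile solves one-tree crossing minimization for binary tanglegrams, which improves the $\Oh(n\log n)$ bound of Venkatachalam et al.~\cite{Tanglegrams}. In the other direction, a short reduction shows that the triplet distance is at least as hard as counting inversions. This places it in the hierarchy of $\Oh(n\sqrt{\log n})$-time problems of Kempa and Kociumaka~\cite{KK}. We prove no unconditional lower bound.

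We do not improve the $\Oh(n\log n)$ bound~\cite{BFP} for the quartet distance between unrooted binary trees. A quartet can have two leaves in each of two parts. Counting such quartets requires sums of products of two long profile entries, and we do not know how to pack this computation.

\section{Packed Computation}\label{sec:packed}
We assume that $n$ exceeds a sufficiently large constant, and we fix
\[
\tau=\ceil{\sqrt{\log n}},\qquad K=2^\tau,\qquad M=K^2 .
\]
These values refer to the original input and do not change in recursive calls.

\subsection{Stack Machines}
In~\cite{BGKS}, lists of $\tau$-bit integers are stored as \emph{packed lists}, with many entries per word, and they are partitioned by table lookups. We need to scan trees as well as lists, so we state the same speed-up in a more general form.

A \emph{stack machine} is a fixed program with a constant number of registers and stacks. Every register and every stack cell holds a $b$-bit integer, where $b=\Theta(\tau)$. A step pushes or pops a cell, tests whether a stack is empty, performs an arithmetic or bitwise operation on registers, or compares registers and jumps. The input and the output are placed on the stacks.

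\begin{claim}\label{clm:machine}
For every stack machine, after $\tilde\Oh(\sqrt n)$-time preprocessing shared by all its runs, a run of $t$ steps can be simulated in $\Oh(1+t/\tau)$ time, plus $\Oh(1)$ time per input and output cell.
\end{claim}
\begin{proof}
Let $s$ be the number of stacks, and set $\ell=\lfloor\log n/(4sb)\rfloor=\Theta(\tau)$. The \emph{window} of a stack consists of its top $\ell$ cells, or of all its cells if it has fewer. The next $\ell$ steps depend only on the program counter, the registers, and the lengths and contents of the windows. This information takes $\frac14\log n+\Oh(\tau)\le\frac12\log n$ bits.

For each of its possible values, we tabulate the resulting counter and registers, together with the at most $2\ell$ cells that replace each window. An entry takes $\Oh(1)$ words and is computed in polylogarithmic time. We store the stacks as packed lists, so a window is read or replaced with $\Oh(1)$ word operations. Hence $\ell$ steps take constant time.
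\end{proof}

In particular, $\Oh(\tau)$ machine steps per element cost only $\Oh(1)$ time per element.

\subsection{Range Counting over a Small Alphabet}
Our first use of Claim~\ref{clm:machine} is essentially due to Chan and P\u{a}tra\c{s}cu~\cite{CP}. We include a proof for completeness.

\begin{lemma}\label{lem:range}
Consider a string of length $m\ge M$ over the alphabet $[0,\kappa-1]$, where $\kappa=\Oh(K)$. Given $q$ queries, each asking how many positions in a given interval hold a character from a given interval, we can answer all of them in $\Oh(m+q)$ time.
\end{lemma}
\begin{proof}
Each query reduces to four \emph{prefix queries}, which count the characters smaller than a threshold $c\in[0,\kappa]$ in a prefix of the string. Using a counting sort, we insert every prefix query into the string right after its prefix. We cut the resulting list into chunks of at most $M$ items. For each chunk, we tabulate how many characters in the earlier chunks lie below each threshold. This takes $\Oh(M+\kappa)=\Oh(M)$ time per chunk.

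It remains to count within a chunk. An item is now described by $\Oh(\tau)$ bits: its kind, its character or threshold, its index in the chunk, and a counter. We traverse the wavelet tree of these characters and thresholds on a stack machine. At each node we scan its list, maintaining the number of characters seen so far whose current bit is $0$. A query whose current bit is $1$ adds this number to its counter. We then partition the list stably by the current bit and recurse on the non-empty parts.

A character that precedes a query and lies below its threshold is counted exactly once, at the most significant bit where the two differ. No other character is counted. There are $\Oh(\tau)$ levels, so the machine makes $\Oh(M\tau)$ steps, which take $\Oh(M)$ time.
\end{proof}

\section{Triplet Distance}\label{sec:triplet}

\paragraph{Organisation of Section~\ref{sec:triplet}.}
Section~\ref{ssec:prelim} fixes notation and recalls how trees are restricted to subsets of leaves. Section~\ref{ssec:over} defines the problem solved by the recursion and outlines the algorithm. The combinatorial part of the argument is in Section~\ref{ssec:dec}, and the algorithm is in Section~\ref{ssec:alg}. Section~\ref{ssec:apps} contains the applications and the reduction from counting inversions.

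\subsection{Preliminaries}\label{ssec:prelim}
We fix an arbitrary left-to-right order of the children of each node. Every node is its own ancestor and descendant. For a non-root node $u$, let $S(u)=L(\parent(u))\setminus L(u)$ be the set of leaves below the siblings of $u$.

\begin{observation}\label{obs:witness}
A triplet is resolved as $ab|c$ if and only if $a,b\in L(u)$ and $c\in S(u)$ for some non-root node $u$. This node, called the \emph{witness}, is unique, and it is an inner node.
\end{observation}

Indeed, the witness must be the child of the lowest common ancestor (LCA) of $a,b,c$ that has $a$ and $b$ below it.

For two trees $T$ and $U$, consider the triplets resolved in both. Let $A$ be the number of those with the same outlier in both trees, and let $B$ be the number of the others. The number of triplets resolved in $T$ is $R_T=\sum_u\binom{|L(u)|}{2}|S(u)|$, which can be computed in linear time, and $R_U$ is defined likewise. Exactly $R_T-A-B$ triplets are resolved only in $T$, and $R_U-A-B$ only in $U$. Therefore
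\begin{equation}\label{eq:dist}
d(T,U)=R_T+R_U-2A-B .
\end{equation}

For a non-empty set $Y$ of leaves, the \emph{restriction} $U|Y$ consists of $Y$ and the LCAs of pairs of leaves in $Y$, with the ancestor relation inherited from $U$. It preserves the topology of every triplet in $Y$. Let $v'$ be a non-root node of $U|Y$, and let $x$ be its parent in $U|Y$. The \emph{lift} of $v'$ is the child $v$ of $x$ in $U$ that is an ancestor of $v'$. The sets $L(v')$ and $S(v')$, taken in $U|Y$, are equal to $L(v)\cap Y$ and $S(v)\cap Y$. Lifting is a bijection onto the nodes $v$ for which both $L(v)$ and $S(v)$ meet $Y$, and it preserves the pre-order.

\begin{fact}\label{fct:restrict}
Given a tree with $N$ leaves and a family of non-empty leaf sets of total size $\Oh(N)$, the restrictions to all these sets and the lifts of their nodes can be computed in $\Oh(N)$ time.
\end{fact}
\begin{proof}
One bucket sort arranges every set from left to right. After linear preprocessing, LCA queries~\cite{LCA} and level ancestor queries~\cite{LA} take constant time. The inner nodes of a restriction are the LCAs of consecutive leaves of its set, and a scan of their depths with a stack recovers its shape. Each lift takes one level ancestor query.
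\end{proof}

\subsection{Overview}\label{ssec:over}
An \emph{instance} of size $m\ge1$ is a pair $(T,U)$, where $U$ has a leaf set $X$ of size $m$ and $T$ has the leaf set $X\cup\{\beta\}$. The extra leaf $\beta$ is the \emph{probe}. Equally labelled leaves of the two trees point to each other.

For disjoint sets $P,Q\sub X$, define a vector $\Gamma(P,Q)\in\mathbb{Z}^3$ as follows. Its components $\Gamma_1$, $\Gamma_2$, and $\Gamma_3$ count the pairs $(a,b)\in P\times Q$ such that $\{a,b,\beta\}$ is resolved in $T$ with outlier $a$, $b$, and $\beta$, respectively. Note that $\Gamma$ is additive over disjoint unions in each argument. The \emph{profile} of the instance assigns to every non-root node $v$ of $U$ the vector
\[
p(v)=\Gamma(L(v),S(v)).
\]
To \emph{solve} the instance is to compute its profile and the counts $A$ and $B$, taken over the triplets contained in $X$.

All these values are determined by intersection sizes, as in the quadratic algorithm of~\cite{Bansal}.

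\begin{lemma}\label{lem:direct}
With $u$ and $v$ ranging over the non-root inner nodes of $T$ and $U$, respectively, we have
\begin{align*}
A&=\sum_{u,v}\binom{|L(u)\cap L(v)|}{2}\,|S(u)\cap S(v)|,\\
B&=\sum_{u,v}|L(u)\cap L(v)|\cdot|L(u)\cap S(v)|\cdot|S(u)\cap L(v)|,\\
\Gamma_1(P,Q)&=\sum_{u:\ \beta\in L(u)}|S(u)\cap P|\cdot|L(u)\cap Q|,\\
\Gamma_2(P,Q)&=\sum_{u:\ \beta\in L(u)}|L(u)\cap P|\cdot|S(u)\cap Q|,\\
\Gamma_3(P,Q)&=\sum_{u:\ \beta\in S(u)}|L(u)\cap P|\cdot|L(u)\cap Q|.
\end{align*}
\end{lemma}
\begin{proof}
We group the triplets by their witnesses. A triplet counted by $A$ has two leaves in $L(u)\cap L(v)$ and its outlier in $S(u)\cap S(v)$. A triplet counted by $B$ can be named in exactly one way so that it is resolved as $ab|c$ in $T$ and as $ac|b$ in $U$. Its witnesses are $u$ and $v$ if and only if $a\in L(u)\cap L(v)$, $b\in L(u)\cap S(v)$, and $c\in S(u)\cap L(v)$. The last three formulas are Observation~\ref{obs:witness} applied to $b\beta|a$, $a\beta|b$, and $ab|\beta$.
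\end{proof}

The algorithm distinguishes three kinds of instances.
\begin{enumerate}[(1)]
\item A \emph{small} instance has size at most $2M$. We split $T$ into a constant number of parts and recurse. There are $\Oh(\tau)$ levels and all numbers have $\Oh(\tau)$ bits, so packing gives linear time.
\item In a \emph{narrow} instance, $T$ has $\Oh(K)$ inner nodes. We split $U$ into parts of size $\Oh(M)$, which give small instances. This takes linear time too.
\item In a general instance, we split $T$ into $\Oh(K)$ parts and recurse. The rest of the work is one narrow instance and one batch of range counting queries. These calls play the role of the big nodes of a wavelet tree, and they form $\Oh(\log n/\tau)$ levels.
\end{enumerate}
All three cases use the same decomposition, with different parameters.

\subsection{Decomposition of an Instance}\label{ssec:dec}

\subsubsection{Clusters}
Let $T$ be a tree with $N\ge2$ leaves, and let $k\ge1$ be an integer parameter. We \emph{sample} the leaves at positions $1,k+1,2k+1,\ldots$ in the left-to-right order, the last leaf, and the probe if $T$ has one. A node is \emph{heavy} if there is a sampled leaf below it, and \emph{light} otherwise. A node is \emph{marked} if it is a sampled leaf or has at least two heavy children. The root is marked, since the first and the last leaves are sampled. For a heavy node $u$, let $u^{\downarrow}$ be the first marked node on the path that starts at $u$ and follows heavy children.

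Each marked inner node $t$ gives rise to sets of leaves called \emph{clusters}. A cluster $C$ has a \emph{top} node $r_C$ and \emph{owns} some nodes of $T$.
\begin{itemize}
\item A maximal sequence of consecutive light children of $t$ gives a \emph{run cluster} $C$, formed by the leaves below these children. Its top is $r_C=t$, and it owns all descendants of these children.
\item An unmarked heavy child $u$ of $t$ gives a \emph{path cluster} $C=L(u)\setminus L(u^{\downarrow})$. Its top is $r_C=u$, and it owns the proper descendants of $u$ that are not proper descendants of $u^{\downarrow}$.
\end{itemize}
The \emph{hole} of $C$ is $H_C=L(r_C)\setminus C$. It always contains a sampled leaf, and we fix one such leaf $z_C$.

The \emph{skeleton} $T^\circ$ keeps all leaves of $T$, the marked nodes, and the heavy children of marked nodes. The other nodes are removed, and each surviving non-root node is attached to its nearest surviving proper ancestor. This does not change the sets $L(u)$ of the surviving nodes. In $T^\circ$, all leaves of a cluster $C$ are children of $r_C$. A constant number of traversals computes all these objects in $\Oh(N)$ time.

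\begin{lemma}\label{lem:clusters}
The decomposition has the following properties.
\begin{enumerate}[(1)]
\item\label{it:size} The clusters partition the unsampled leaves. Each cluster consists of at most two intervals of consecutive leaves and has size at most $2(k-1)$.
\item\label{it:count} The numbers of clusters, of heavy children of marked nodes, and of inner nodes of $T^\circ$ are all $\Oh(1+N/k)$.
\item\label{it:own} Every non-root node is either a heavy child of a marked node or is owned by exactly one cluster.
\item\label{it:hole} Let $v$ be owned by $C$. The set $L(v)\setminus C$ equals $H_C$ if $v$ is heavy, and it is empty otherwise. The set $S(v)\setminus C$ equals $H_C$ if $v$ is light and its parent is heavy, and it is empty otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a non-root node $v$ and its nearest marked proper ancestor $t$. Let $u$ be the child of $t$ on the path to $v$. If $u$ is light, then $v$ is owned by the run cluster containing $L(u)$. If $u$ is heavy and $v\ne u$, then $u$ is unmarked and $v$ is not a proper descendant of $u^{\downarrow}$, so $v$ is owned by the path cluster with top $u$. In the remaining case, $v=u$ is a heavy child of $t$. Conversely, the nodes owned by a cluster arising from $t$ have $t$ as their nearest marked proper ancestor. This proves~(\ref{it:own}).

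The leaves of a cluster are exactly the unsampled leaves that it owns. A run cluster is one interval of leaves, and a path cluster is a difference of two nested intervals. An interval with no sampled leaf has at most $k-1$ leaves. This proves~(\ref{it:size}).

If $s$ leaves are sampled, then fewer than $2s$ nodes are marked. The map $u\mapsto u^{\downarrow}$ is injective on the heavy children of marked nodes, and a node with $j$ heavy children gives at most $j+1$ run clusters. Since $s\le\ceil{N/k}+2$, we obtain~(\ref{it:count}).

For~(\ref{it:hole}), a light node owned by $C$ satisfies $L(v)\sub C$. A heavy node owned by $C$ lies on the path from $r_C$ to $r_C^{\downarrow}$ of a path cluster, so $L(v)\setminus C=L(r_C^{\downarrow})=H_C$. The parent of $v$ is either owned by $C$ or equal to $r_C$, so the same dichotomy holds for the parent. Taking the difference gives the statement about $S(v)$.
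\end{proof}

A triplet is \emph{local to $C$} if it is contained in $L(r_C)$ and at least two of its leaves belong to $C$. Since clusters are disjoint, a triplet is local to at most one of them.

\begin{lemma}\label{lem:local}
The following statements hold.
\begin{enumerate}[(1)]
\item\label{it:fan} A triplet that is local to some cluster is a fan in $T^\circ$.
\item\label{it:same} Every other triplet has the same topology in $T$ and in $T^\circ$.
\item\label{it:probe} For distinct $a,b\in C$ and any $c\in H_C$, the topology of $\{a,b,c\}$ in $T$ is that of $\{a,b,z_C\}$, with $c$ in the role of $z_C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{it:fan}) A node of $T^\circ$ above two leaves of a triplet local to $C$ is an inner node above a leaf of $C$. It is thus an ancestor of $r_C$, and it has all three leaves below it.

\smallskip\noindent
(\ref{it:same}) Removing nodes can change a topology only by turning a resolved triplet into a fan. Suppose that this happens to $ab|c$. Its witness $v$ has been removed, so $v$ is owned by a cluster $C$ by Lemma~\ref{lem:clusters}(\ref{it:own}). In particular, the triplet is contained in $L(r_C)$.

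If it is not local to $C$, then two of its leaves lie in $H_C$. By Lemma~\ref{lem:clusters}(\ref{it:hole}), the hole meets at most one of $L(v)$ and $S(v)$. Hence $a,b\in H_C$, $c\notin H_C$, and $v$ is heavy. Then $C$ is a path cluster and $H_C=L(r_C^{\downarrow})$. The marked node $r_C^{\downarrow}$ survives, so the triplet is resolved in $T^\circ$, a contradiction.

\smallskip\noindent
(\ref{it:probe}) The topology is determined by the nodes above at least two of the three leaves. Such a node is above $a$ or $b$, so it is either an ancestor of $r_C$ or owned by $C$. In both cases it is above all of $H_C$ or above none of it, and it does not distinguish $c$ from $z_C$.
\end{proof}

\subsubsection{Combining the solutions}
Now let $(T,U)$ be an instance, and decompose $T$ with some parameter $k$. The probe is sampled, so every cluster is contained in $X$. Each cluster $C$ defines the instance
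\[
I_C=\bigl(T|(C\cup\{z_C\}),\ U|C\bigr)
\]
of size $|C|$, with probe $z_C$. Let $A_C$ and $B_C$ be its counts. We move each entry of its profile to the corresponding lift in $U$, and we denote the result by $p_C(v)=(p_{C,1}(v),p_{C,2}(v),p_{C,3}(v))$. If $v$ is not a lift, we set $p_C(v)=0$. Thus $p_C(v)$ counts the pairs in $(L(v)\cap C)\times(S(v)\cap C)$ according to their topology with $z_C$, and it is non-zero for only $\Oh(|C|)$ nodes.

Let $A^\circ$, $B^\circ$, and $p^\circ$ form the solution of $(T^\circ,U)$. For a non-root node $v$ of $U$, define
\[
\inn_C(v)=|H_C\cap L(v)|,\qquad \out_C(v)=|(H_C\cap X)\setminus L(\parent(v))|.
\]

\begin{lemma}\label{lem:combine}
With $v$ ranging over the non-root nodes of $U$, we have
\begin{align}
A&=A^\circ+\sum_C\Bigl(A_C+\sum_v\bigl(p_{C,2}(v)\,\inn_C(v)+\tfrac12\,p_{C,3}(v)\,\out_C(v)\bigr)\Bigr),\label{eq:A}\\
B&=B^\circ+\sum_C\Bigl(B_C+\sum_v\bigl((p_{C,1}(v)+p_{C,3}(v))\,\inn_C(v)+p_{C,2}(v)\,\out_C(v)\bigr)\Bigr),\label{eq:B}\\
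p(v)&=p^\circ(v)+\sum_{C:\ \beta\in H_C}p_C(v).\label{eq:p}
\end{align}
Identities \eqref{eq:A} and \eqref{eq:B} also hold if $T$ has the leaf set $X$ and no probe.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}(\ref{it:fan},\ref{it:same}), the values $A^\circ$, $B^\circ$, and $p^\circ$ account for exactly the triplets that are not local to any cluster. The triplets contained in $C$ contribute $A_C$ and $B_C$. To prove \eqref{eq:A} and \eqref{eq:B}, it remains to count the triplets $\{a,b,c\}$ with $a,b\in C$ and $c\in H_C\cap X$. By Lemma~\ref{lem:local}(\ref{it:probe}), their topology in $T$ is the one recorded in $p_C$.

For an ordered pair $(a,b)$ of distinct leaves, there is exactly one node $v$ of $U$ with $a\in L(v)$ and $b\in S(v)$, and its parent is the LCA of $a$ and $b$. The outlier of $\{a,b,c\}$ in $U$ is $b$ if and only if $c\in L(v)$. It is $c$ if and only if $c\notin L(\parent(v))$.

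Suppose first that the outlier in $U$ belongs to $C$. Naming it $b$ fixes the order of the pair, and each such pair has $\inn_C(v)$ choices of $c$. The triplet counts towards $A$ if its outlier in $T$ is $b$, and towards $B$ if that outlier is $a$ or $c$. This gives the terms with $\inn_C$.

Suppose next that the outlier in $U$ is $c$, so that each pair has $\out_C(v)$ choices of $c$. The triplet counts towards $A$ if its outlier in $T$ is also $c$. Both orders of the pair are then recorded in $p_{C,3}$, which explains the factor $\frac12$. The triplet counts towards $B$ if its outlier in $T$ belongs to $C$. Exactly one order of the pair is then recorded in $p_{C,2}$. This gives the terms with $\out_C$. The argument so far has not used the probe of $T$.

Finally, $\beta$ belongs to no cluster, so $\{a,b,\beta\}$ is local to $C$ if and only if $a,b\in C$ and $\beta\in H_C$. Its topology is then that of $\{a,b,z_C\}$, which proves~\eqref{eq:p}.
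\end{proof}

When evaluating \eqref{eq:A}, we apply the factor $\frac12$ after the summation, so all intermediate values are integers of magnitude $\Oh(m^3)$.

\subsection{The Algorithm}\label{ssec:alg}

\subsubsection{Small instances}
Consider an instance of size $m\le2M$, and decompose $T$ with $k=\ceil{m/4}$. There are $\Oh(1)$ clusters, each of size less than $m/2$. For $m\le4$, there are none. The skeleton has $\Oh(1)$ inner nodes, so Lemma~\ref{lem:direct} solves $(T^\circ,U)$ with a constant number of operations per node of $U$. We solve the instances $I_C$ recursively and apply Lemma~\ref{lem:combine}.

This recursion has $\Oh(\tau)$ levels. Since an instance refers to nothing outside itself, all numbers are $\Oh(M^3)$ and fit in $\Oh(\tau)$ bits. Moreover, each call only scans its trees, and so it can be executed on a stack machine. The details of the following lemma are deferred to Appendix~\ref{app:machine}.

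\begin{lemma}\label{lem:stack}
There is a stack machine that solves every instance of size $m\le2M$ in $\Oh(m\tau)$ steps. Its input and output have $\Oh(m)$ cells, and they can be converted from and to the pointer representation in $\Oh(m)$ time.
\end{lemma}

Together with Claim~\ref{clm:machine}, this settles the first of the three cases.

\begin{corollary}\label{cor:small}
An instance of size $m\le2M$ can be solved in $\Oh(m)$ time.
\end{corollary}

\subsubsection{Narrow instances}
The next lemma replaces $\Theta(\tau)$ levels of the recursion above with a single linear-time step.

\begin{lemma}\label{lem:narrow}
An instance $(T,U)$ of size $m\ge M$ in which $T$ has $\kappa=\Oh(K)$ inner nodes can be solved in $\Oh(m)$ time.
\end{lemma}
\begin{proof}
We decompose $U$ with the parameter $k=M$. In this proof, the clusters $D$, their holes, the skeleton $U^\circ$, and the heavy and marked nodes all refer to $U$. By Lemma~\ref{lem:clusters}, there are $\Oh(m/M)$ clusters, each of size less than $2M$, and $U^\circ$ has $\Oh(m/M)$ inner nodes. We may therefore spend $\Oh(\kappa^2)=\Oh(M)$ time on each cluster and each inner node of $U^\circ$. All the restrictions used below are constructed with Fact~\ref{fct:restrict}.

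\paragraph{Histograms.}
The \emph{histogram} of a set $P\sub X$ lists the values $|L(u)\cap P|$ for all inner nodes $u$ of $T$. It can be computed in $\Oh(|P|+\kappa)$ time, by counting the elements of $P$ according to their parents in $T$ and summing bottom-up. The values $|S(u)\cap P|$ are differences of its entries. By Lemma~\ref{lem:direct}, the histograms of disjoint sets $P$ and $Q$ thus determine $\Gamma(P,Q)$ in $\Oh(\kappa)$ time.

We compute the histogram of every cluster and every sampled leaf. By adding and subtracting histograms, we then obtain those of $L(v)$ for all inner nodes $v$ of $U^\circ$, and those of all holes $H_D$. This takes $\Oh(m+\kappa m/M)=\Oh(m)$ time.

\paragraph{Counts.}
The values $A$ and $B$ are symmetric in the two trees. We compute them by applying \eqref{eq:A} and \eqref{eq:B} to the pair $(U,T|X)$, in which the first tree has no probe. Every inner node of $T|X$ is an inner node of $T$, so the histograms cover it.

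The counts for $(U^\circ,T|X)$ are given by Lemma~\ref{lem:direct}. Its sums have $\Oh(\kappa m/M)$ terms, and each intersection size in them is a signed sum of at most four histogram entries. The instances $(U|(D\cup\{z_D\}),T|D)$ are small, so Corollary~\ref{cor:small} solves them in $\Oh(m)$ total time.

We also need $\inn_D(u)$ and $\out_D(u)$ for each lift $u$ in $T|X$ of a node of $T|D$. If $u$ is a leaf, then it belongs to $D$, and $\inn_D(u)=0$. Otherwise, $\inn_D(u)$ is an entry of the histogram of $H_D$. In both cases, $\out_D(u)$ is $|H_D|$ minus the entry for the parent of $u$. Hence the identities are evaluated in $\Oh(m)$ time.

\paragraph{Profile.}
If $v$ is a heavy child of a marked node, then we have the histograms of $L(v)$ and $L(\parent(v))$, and hence that of $S(v)$. We compute $p(v)$ from them in $\Oh(\kappa)$ time. There are $\Oh(m/M)$ such nodes.

Every other non-root node $v$ is owned by a cluster $D$. Write $L'=L(v)\cap D$ and $S'=S(v)\cap D$. By Lemma~\ref{lem:clusters}(\ref{it:hole}) and the additivity of $\Gamma$,
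\[
p(v)=\Gamma(L',S')+
\begin{cases}
\Gamma(H_D,S')&\text{if $v$ is heavy,}\\
\Gamma(L',H_D)&\text{if $v$ is light and its parent is heavy,}\\
0&\text{otherwise.}
\end{cases}
\]
To obtain the first summand, we solve the small instance $(T|(D\cup\{\beta\}),U|D)$ with probe $\beta$. If $v$ is the lift of a node of $U|D$, then $\Gamma(L',S')$ is the profile entry of that node. Otherwise, $L'$ or $S'$ is empty, and the summand is zero.

For the second summand, note that the histogram of a single leaf depends only on its parent in $T$. In $\Oh(\kappa^2)$ time we can thus tabulate the vectors $\Gamma(\{a\},H_D)$ and $\Gamma(H_D,\{a\})$ for all $\kappa$ possible parents of a leaf $a\in D$. One bottom-up pass then sums these vectors over $a\in L(v)\cap D$, for $v=r_D$ and for every node $v$ owned by $D$. By additivity, this yields $\Gamma(L',H_D)$. It also yields $\Gamma(H_D,S')$, as the difference between the sums for $\parent(v)$ and for $v$. Each node is owned by at most one cluster, so the total time is $\Oh(m+\kappa^2m/M)=\Oh(m)$.
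\end{proof}

\subsubsection{General instances}
An instance of size $m\le2M$ is solved by Corollary~\ref{cor:small}. For $m>2M$, we proceed in four steps.
\begin{enumerate}[(1)]
\item Decompose $T$ with $k=\ceil{m/K}$. The skeleton has $\Oh(K)$ inner nodes, and each cluster has size less than $2m/K$.
\item Solve the narrow instance $(T^\circ,U)$ using Lemma~\ref{lem:narrow}.
\item Construct the instances $I_C$ and the lifts using Fact~\ref{fct:restrict}, and solve these instances recursively.
\item Compute $\inn_C(v)$ and $\out_C(v)$ for every cluster $C$ and every lift $v$ of a node of $U|C$. Then apply Lemma~\ref{lem:combine}.
\end{enumerate}

Only the last step needs an explanation. It requires the values $|H_C\cap L(x)|$ for $\Oh(m)$ pairs $(C,x)$, where $x$ is a lift, the parent of a lift, or the root of $U$. We have
\[
|H_C\cap L(x)|=|L(r_C)\cap L(x)|-|C\cap L(x)|,
\]
and the subtracted term is the number of leaves below a known node of $U|C$.

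To compute the other term, number the inner nodes of $T^\circ$ in pre-order. Form a string by listing the leaves of $U$ from left to right and replacing each with the number of its parent in $T^\circ$. The set $L(x)$ corresponds to an interval of positions. Since $r_C$ is an inner node of $T^\circ$, the set $L(r_C)\cap X$ corresponds to an interval of characters. The alphabet has size $\Oh(K)$, so Lemma~\ref{lem:range} answers all these queries in $\Oh(m)$ time.

\paragraph{Analysis.}
Apart from its recursive calls, a call of size $m$ takes $\Oh(m)$ time. The instances at one depth of the recursion have disjoint sets $X$, so each depth costs $\Oh(n)$. Sizes shrink by a factor of at least $K/2=2^{\tau-1}$ per level, so the depth is $\Oh(\log n/\tau)=\Oh(\sqrt{\log n})$.

A call holds $\Oh(m)$ words, and the sizes along a branch of the recursion decrease geometrically. The tables of Claim~\ref{clm:machine} and the stacks of the simulated machines take $o(n)$ words. We have proved the following.

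\begin{theorem}\label{thm:instance}
An instance of size $n$ can be solved deterministically in $\Oh(n\sqrt{\log n})$ time and $\Oh(n)$ space.
\end{theorem}

Given two trees on the same leaves, we attach a probe to the root of the first one, solve the resulting instance, and apply~\eqref{eq:dist}. This gives our main result.

\begin{theorem}\label{thm:main}
The triplet distance between two rooted trees of arbitrary degrees on the same $n$ leaves can be computed deterministically in $\Oh(n\sqrt{\log n})$ time and $\Oh(n)$ space.
\end{theorem}

\subsection{Applications}\label{ssec:apps}

\subsubsection{Parametric triplet distance}
The \emph{parametric triplet distance}~\cite{Bansal} charges $1$ for a triplet resolved differently in the two trees, and it charges a given $\lambda\in[0,1]$ for a triplet resolved in exactly one of them. It equals $B+\lambda(R_T+R_U-2A-2B)$, and our algorithm computes $A$ and $B$ separately.

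\begin{corollary}
The parametric triplet distance between two trees on $n$ leaves can be computed in $\Oh(n\sqrt{\log n})$ time.
\end{corollary}

\subsubsection{Tanglegrams with one fixed side}
A tanglegram is a drawing of two trees in which equally labelled leaves are joined by segments. In \emph{one-tree crossing minimization}~\cite{Tanglegrams}, the leaves of one tree are fixed in the order $1,\ldots,n$. The task is to order the children in the other, binary, tree $U$ so as to minimize the number of crossings, that is, of inversions in its leaf sequence.

The \emph{caterpillar} on a sequence $x_1,\ldots,x_N$ is the binary tree $(\cdots((x_1,x_2),x_3),\ldots,x_N)$. The outlier of any triplet in it is the leaf that comes last in the sequence.

\begin{corollary}
One-tree crossing minimization for a binary tree on $n$ leaves can be solved in $\Oh(n\sqrt{\log n})$ time.
\end{corollary}
\begin{proof}
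Let $T$ be the caterpillar on $\beta,1,\ldots,n$, so that the outlier of $\{a,b,\beta\}$ is $\max(a,b)$. We compute the profile of $(T,U)$ by Theorem~\ref{thm:instance}. Consider an inner node of $U$ with children $v$ and $v'$. Among the pairs of leaves with this LCA, $p_1(v)$ are inverted if $v$ is drawn first, and $p_2(v)$ are inverted if $v'$ is drawn first. These pairs are not affected by the choices at other nodes, so we take the cheaper option at every node.
\end{proof}

\subsubsection{Reduction from counting inversions}
We finish by relating our bound to that of Chan and P\u{a}tra\c{s}cu~\cite{CP}.

\begin{theorem}\label{thm:hard}
Counting the inversions of a permutation of $\{1,\ldots,n\}$ reduces in $\Oh(n)$ time to two computations of the triplet distance between caterpillars with at most $n+1$ leaves.
\end{theorem}
\begin{proof}
For a permutation $\pi$, let $T$ and $U$ be the caterpillars on $1,\ldots,n$ and on $\pi(1),\ldots,\pi(n)$. Let $T^+$ and $U^+$ be the caterpillars on the same sequences preceded by a new leaf $0$. The triplets avoiding $0$ keep their topologies. For $i<j$, the outlier of $\{0,\pi(i),\pi(j)\}$ is $\max(\pi(i),\pi(j))$ in $T^+$ and $\pi(j)$ in $U^+$. These differ exactly when $\pi(i)>\pi(j)$. Hence $\pi$ has $d(T^+,U^+)-d(T,U)$ inversions.
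\end{proof}

Thus an $o(n\sqrt{\log n})$-time algorithm for the triplet distance, even one restricted to caterpillars, would count inversions in $o(n\sqrt{\log n})$ time. By the reductions of Kempa and Kociumaka~\cite{KK}, it would also decide in $o(n\sqrt{\log n})$ time whether a packed binary text of length $\Theta(n\log n)$ contains any of $\Theta(n)$ given patterns of a common length $\Theta(\log n)$.

\appendix

\section{Solving small instances on a stack machine}\label{app:machine}

\noindent\textbf{Lemma~\ref{lem:stack}.} \emph{There is a stack machine that solves every instance of size $m\le2M$ in $\Oh(m\tau)$ steps. Its input and output have $\Oh(m)$ cells, and they can be converted from and to the pointer representation in $\Oh(m)$ time.}

\begin{proof}
We implement the recursion of Section~\ref{ssec:alg} with $k=\ceil{m/4}$, and we show that one call makes $\Oh(m)$ steps outside its recursive calls.

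\paragraph{Representation.}
A tree is stored as its balanced parenthesis sequence. Each node has an opening and a closing record, each consisting of $\Oh(1)$ cells. The leaves have identifiers that increase from left to right in $T$, and $U$ uses the same identifiers. Initially, these are $1,\ldots,m+1$. They are inherited by recursive calls, because restriction preserves the order of leaves. The identifier of the probe is part of the input. The output consists of $A$, $B$, and the profile listed in the pre-order of $U$. Both conversions take $\Oh(m)$ time.

\paragraph{Sweeps.}
A \emph{sweep} moves the records of a tree from one stack to another, possibly modifying or dropping them. A third stack holds a frame of $\Oh(1)$ cells for each ancestor of the current node. When a node is opened, its frame can be initialized from that of its parent. When it is closed, its frame can be used to update that of its parent. A sweep in the opposite direction restores the order of the records, and it can copy values from closing records to opening ones.

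Consequently, each of the following operations takes $\Oh(m)$ steps:
\begin{itemize}
\item numbering the leaves from left to right;
\item computing a field at every node as a sum, minimum, or maximum over its children;
\item copying a field of every node to its children;
\item extracting the records of the nodes that satisfy a condition on their fields.
\end{itemize}
Lists are stored with their lengths, so sweeps do not disturb the data below them on a stack.

\paragraph{Decomposition.}
Using $\Oh(1)$ sweeps over $T$, we find the sampled leaves, the heavy and marked nodes, and the smallest and largest identifier below every node. At most seven leaves are sampled. Hence the identifier intervals of all marked nodes and their heavy children fit in the registers.

These intervals determine the inner nodes of $T^\circ$ and their ancestor relation. They also determine the clusters, with their tops and the leaves $z_C$. A run cluster is the set of leaves in a gap that the heavy children leave in the interval of a marked node, and a path cluster is a difference of two of the intervals. We discard the gaps that contain no leaves. Membership in a cluster, a hole, or a set $L(u)$ for an inner node $u$ of $T^\circ$ can now be tested in $\Oh(1)$ steps.

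\paragraph{Intersection sizes.}
For each of these $\Oh(1)$ sets $Y$, sweeps over $U$ store $|Y\cap L(v)|$ and $|Y\cap L(\parent(v))|$ at every non-root node $v$, and they leave $|Y\cap X|$ in a register. These fields give $\inn_C(v)$ and $\out_C(v)$. They also give $p^\circ(v)$ and all terms of Lemma~\ref{lem:direct} that involve $v$. One more sweep therefore solves $(T^\circ,U)$.

\paragraph{Recursive calls.}
We process the $\Oh(1)$ clusters one by one. To restrict a tree to a set $Y$, we extract the leaves in $Y$ and the nodes with at least two children whose leaf sets meet $Y$. This produces $I_C$ in $\Oh(m)$ steps. We push the annotated trees and the registers onto a call stack, solve $I_C$, and restore them.

The lifts are the nodes $v$ for which both $L(v)$ and $S(v)$ meet $C$, and the stored fields identify them. Since lifting preserves the pre-order, a sweep over $U$ can consume the returned profile sequentially, one entry per lift. During this sweep we add the contribution of $C$ to \eqref{eq:A}, \eqref{eq:B}, and \eqref{eq:p}.

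\paragraph{Analysis.}
Every stored value is an identifier, a list length, or a count of magnitude $\Oh(M^3)$, so cells of $\Theta(\tau)$ bits suffice. The instances $I_C$ have total size at most $m$, and each has size less than $m/2$. The recursion thus has $\Oh(1+\log m)=\Oh(\tau)$ levels, each of which takes $\Oh(m)$ steps.
\end{proof}

\end{document}
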